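\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nR}{\mathbb R}
\newcommand{\nN}{\mathbb N}
\newcommand{\nZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Data assimilation from a single probe]{Data Assimilation for 2D B\'enard
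Convection through Horizontal Velocity Measurements in a Small Set or at One
Moving Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farhat, Lunasin and Titi proved that two-dimensional B\'enard convection between
stress-free walls can be recovered by nudging the horizontal velocity, observed
on a fine mesh that covers the whole layer. We show that no such mesh is needed.
At every Rayleigh number, and for stress-free as well as no-slip walls, their
algorithm converges exponentially to the exact velocity and temperature when its
interpolant is built from finitely many nodal values in an arbitrarily small open
set. If the algorithm is run in forecast cycles, then a single probe suffices.
The probe moves arbitrarily slowly inside an arbitrarily small disc, along a path
that does not depend on the physical parameters. Its motion is essential: no
number of fixed sensors gives stable exponential recovery at all Rayleigh
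numbers. For observations that do cover the layer, we improve the sufficient mesh
size in the stress-free case, at Prandtl number one, from $\Ra^{-2}$ to
$\Ra^{-1/2-\eps}$ for Fourier modes and volume elements.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We consider a layer of incompressible fluid between a hot lower wall and a cold
upper wall. After scaling, the fluid occupies $\Omega=(\nR/L\nZ)\times(0,1)$. Its
velocity $u=(u_1,u_2)$, its pressure $p$, and the deviation $\theta=T-(1-x_2)$ of
its temperature $T$ from the conduction profile satisfy
\begin{subequations}\label{Bous}
\begin{align}
&\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=\theta\be_2,
\qquad \nabla\cdot u=0,\\
&\partial_t\theta-\kappa\Delta\theta+u\cdot\nabla\theta=u_2 .
\end{align}
\end{subequations}
On the walls $x_2=0,1$ we impose $u_2=\theta=0$, together with either
\begin{equation}\label{BC}
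\partial_2u_1=0\quad\text{(stress-free)}\qquad\text{or}\qquad
u_1=0\quad\text{(no-slip)}.
\end{equation}
Both cases are allowed unless one is specified. The Rayleigh and Prandtl numbers
are $\Ra=1/(\nu\kappa)$ and $\Pra=\nu/\kappa$. For the well-posedness of
\eqref{Bous} and its global attractor, see \cite{FMT,Temam,CJTW}.

\subsection{Nudging with the horizontal velocity}

In the approach to data assimilation of Azouani, Olson and Titi \cite{AOT}, a
copy of the model is driven by the mismatch between its own prediction and coarse
observations of an unknown reference solution. For \eqref{Bous}, the temperature
need not be observed \cite{FJT}. For the 2D Navier--Stokes equations, one
velocity component is enough \cite{FLT1}. Farhat, Lunasin and Titi \cite{FLT}
combined these two reductions. Their algorithm is the system
\begin{subequations}\label{DA}
\begin{align}
&\partial_tv-\nu\Delta v+(v\cdot\nabla)v+\nabla q=\eta\be_2+f\be_1,
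\qquad\nabla\cdot v=0,\\
&\partial_t\eta-\kappa\Delta\eta+v\cdot\nabla\eta=v_2,
\end{align}
\end{subequations}
with the same boundary conditions as \eqref{Bous} and with the feedback
\begin{equation}\label{feedback}
f=\mu\,I(u_1-v_1).
\end{equation}
Here $\mu>0$, and $I$ is a linear interpolant which satisfies
\begin{equation}\label{app}
\norm{\varphi-I\varphi}_{L^2}\le c_0h\norm{\varphi}_{H^1},
\qquad\varphi\in H^1(\Omega),
\end{equation}
or an $H^2$ version of this inequality. For stress-free walls, they proved that
$(v,\eta)$ converges exponentially to $(u,\theta)$ if $\mu$ is large and
$\mu h^2\lesssim\nu$. Cao, Jolly, Titi and Whitehead \cite{CJTW} later obtained
algebraic bounds on the attractor. At $\Pra\sim1$, their palinstrophy bound
$O(\Ra^3)$ turns the conditions of \cite{FLT} into $h\lesssim\Ra^{-2}$.

Inequality \eqref{app} requires data from every part of the layer. Local data
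were studied for the Navier--Stokes equations by Biswas, Bradshaw and Jolly
\cite{BBJ1}. With observations in an arbitrary open set, they obtained recovery
up to a prescribed error, provided that the analyticity radius of the solution is
large. Their nudged solution converges exactly when only a thin boundary strip is
left unobserved. Exact convergence also holds when an observation window sweeps
the whole domain quickly enough \cite{BBJ2}; see \cite{FLV} for computations with
moving sensors. Del Sarto and Priyasad \cite{DP} use data on a part of the
boundary, under a smallness condition on the flow. The number of outputs needed
for the related problem of stabilization is the subject of \cite{Out}.

It is also known that analyticity allows points of an attractor to be
\emph{distinguished} by finitely many nodal values in a small set \cite{FR}. In
some one-dimensional problems, time series at very few points are enough
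\cite{KR}. As is pointed out in \cite{BBJ1}, such determining results do not by
themselves yield a convergent algorithm.

\subsection{Algorithms using local measurements only}

We prove the following statements. None of them assumes that the Rayleigh number
is small or that the analyticity radius is large.

\begin{enumerate}
\item The algorithm \eqref{DA}--\eqref{feedback} converges exponentially with an
interpolant
\[
I\varphi=\sum_{j=1}^m\varphi(x^j)\,g_j
\]
whose nodes $x^j$ lie in any prescribed open set (Theorem \ref{th_fixed}).

\item Suppose that \eqref{DA} is nudged toward a forecast which has been
corrected by the data. Then the horizontal velocity at \emph{one} slowly moving
point is enough. The convergence is exponential, holds for every initial guess,
and is stable under measurement errors (Theorem \ref{th_probe} and Corollary
\ref{cor_probe}).

\item For stress-free walls and $L=2$, and for every $m$, there is a Rayleigh
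number at which no $m$ fixed sensors can achieve this, whatever they measure and
whatever algorithm is used (Theorem \ref{th_lower}).

\item For interpolants satisfying \eqref{app}, the theorem of \cite{FLT} holds
for no-slip walls too, and under much weaker conditions on $\mu$ and $h$ (Theorem
\ref{th_global} and Corollary \ref{cor_Ra}).
\end{enumerate}

The main point is that the data are local while the feedback is not. We show that
the \emph{error} $u_1-v_1$ is analytic, with an analytic norm that is bounded
linearly by the preceding error and feedback. Finitely many local values
therefore extrapolate it to the whole layer, with a relative error as small as we
wish. The energy estimate in (4) absorbs such a relative error.

Three of the ingredients are borrowed. Analyticity is proved by the parameter
trick of Masuda and Angenent \cite{Ang}, localized in the spirit of \cite{EPS}.
The extrapolation is minimal-norm kernel interpolation. Rerunning a model toward
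a corrected forecast is common practice in meteorology; see, e.g., \cite{BTSL}.

The results (1) and (2) are qualitative. Our proof gives no useful bound on the
number of readings or on the size of the $g_j$, and we expect both to be very
large.

\section{Preliminaries}\label{pre}

We write $\norm{\cdot}$ and $(\cdot,\cdot)$ for the norm and inner product of
$L^2(\Omega)$, and $Q_\tau=(0,\tau)\times\Omega$. Let $H_0$ be the space of
divergence-free $L^2$ vector fields with $u_2=0$ on the walls, and let
$\cP_\sigma$ be the orthogonal projection onto $H_0$. The kernel of $\cP_\sigma$
is $\nabla H^1(\Omega)$. Let $V_0=H_0\cap H^1$ in the stress-free case and
$V_0=H_0\cap H^1_0$ in the no-slip case. Set
\[
H=H_0\times L^2,\qquad V=V_0\times H_0^1,
\]
with the $L^2$ and $H^1$ norms, respectively.

For $U=(u,\theta)$ and $Z=(v,\eta)$ we define
\begin{align*}
AZ&=(-\nu\cP_\sigma\Delta v,\,-\kappa\Delta\eta),&
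\cL Z&=AZ-(\cP_\sigma(\eta\be_2),\,v_2),\\
B(U,Z)&=(\cP_\sigma((u\cdot\nabla)v),\,u\cdot\nabla\eta),&
\cF f&=(\cP_\sigma(f\be_1),\,0).
\end{align*}
The operator $A$ is non-negative and self-adjoint. Its domain $D(A)$ consists of
the elements of $H\cap H^2$ that satisfy the boundary conditions. System
\eqref{DA} becomes
\begin{equation}\label{fun}
Z'+\cL Z+B(Z,Z)=\cF f,
\end{equation}
and \eqref{Bous} is the case $f=0$. Strong solutions are those in the space
\[
E_\tau=H^1(0,\tau;H)\cap L^2(0,\tau;D(A))\cap C([0,\tau];V).
\]
Constants denoted by $C$ may depend on $\nu$, $\kappa$ and $L$.

\begin{proposition}\label{standard}
Let $\tau,M>0$. There is $C=C(\tau,M)$ with the following properties.
\begin{enumerate}
\item If $\norm{Z(0)}_V\le M$ and $\norm{f}_{L^2(Q_\tau)}\le M$, then
\eqref{fun} has a unique weak solution. This solution is strong, and
$\norm{Z}_{E_\tau}\le C$.
\item If $\norm{a}_{E_\tau},\norm{b}_{E_\tau}\le M$, then
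\[
W\mapsto\big(W'+\cL W+B(a,W)+B(W,b),\,W(0)\big)
\]
is an isomorphism from $E_\tau$ onto $L^2(0,\tau;H)\times V$, and its inverse has
norm at most $C$.
\item Two solutions $Z,\tilde Z$ as in \textup{(1)}, with forces $f,\tilde f$,
satisfy
\begin{equation}\label{lip}
\norm{Z-\tilde Z}_{E_\tau}\le C\big(\norm{Z(0)-\tilde Z(0)}_V
+\norm{f-\tilde f}_{L^2(Q_\tau)}\big).
\end{equation}
\end{enumerate}
\end{proposition}

Part (1) is the classical two-dimensional theory \cite{FMT,Temam}. Part (2)
follows by the Galerkin method on testing with $(A+1)W$, because
\[
\norm{B(a,W)}+\norm{B(W,b)}\le C(\norm{a}_{H^2}+\norm{b}_{H^2})\norm{W}_V .
\]
Part (3) follows from (1) and (2). Extending the forces by zero shows that the
constant in \eqref{lip} also serves on shorter intervals.

Our reference solutions belong to the class $\cS_R$ of strong solutions $U$ of
\eqref{Bous} such that
\[
\norm{U(t)}_V\le R\quad\text{and}\quad\norm{T(t)}_{L^\infty}\le2
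\qquad\text{for all }t\ge0 .
\]
For large $R$, this class contains every solution on the global attractor, by the
maximum principle and the bounds in \cite{FMT,CJTW}. In the stress-free case the
mean of $u_1$ is conserved, and the attractor is taken with this mean fixed.

We call $P=P_1\otimes P_2$ a \emph{product projection of resolution $h$} if $P_1$
and $P_2$ are orthogonal projections in $L^2(\nR/L\nZ)$ and $L^2(0,1)$, and
\[
\norm{g-P_ig}_{L^2}\le c_0h\norm{g'}_{L^2}\qquad\text{for all }g\in H^1,\ i=1,2.
\]
Examples are the identity ($h=0$) and the volume elements on a rectangular grid.
Another, with $c_0=1$, is the projection onto the space $Y_h$ spanned by the real
and imaginary parts of
\[
e^{ik_1x_1}\cos k_2x_2,\qquad k_1\in\tfrac{2\pi}L\nZ,\quad k_2\in\pi\nZ,\quad
|k_1|,|k_2|\le1/h .
\]
The next lemma takes the place of the inequality
$\norm{w_2}\le\norm{\nabla w_1}$ used in \cite{FLT}.

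\begin{lemma}\label{stream}
Let $w\in V_0$ and $\psi=-\int_0^{x_2}w_1(x_1,s)\,ds$. Let $P$ be a product
projection of resolution $h$. Then $\partial_1\psi=w_2$, and
\begin{equation}\label{psi}
\norm{w}^2\le c\norm{\psi}\norm{w}_{H^1},\qquad
\norm{\psi}\le2\norm{Pw_1}+ch^2\norm{w}_{H^1},
\end{equation}
where $c$ depends only on $c_0$.
\end{lemma}

\begin{proof}
Incompressibility and the condition $w_2(x_1,0)=0$ give $\partial_1\psi=w_2$.
Hence
\[
\norm{w_2}^2=-(\psi,\partial_1w_2)\le\norm\psi\norm{\nabla w}.
\]
The interpolation inequality on $(0,1)$ gives
\[
\norm{w_1}^2=\norm{\partial_2\psi}^2\le
c\norm\psi(\norm{\partial_2w_1}+\norm\psi).
\]
Since $\norm\psi\le\norm{w_1}$, the first inequality in \eqref{psi} follows.

Let $K$ denote integration from $0$ to $x_2$. It has norm at most $1$ and
commutes with $P_1$, so
\[
-\psi=KPw_1-(1-P_1)\psi+P_1K(1-P_2)w_1 .
\]
Since $\partial_2K^*=-1$, we have
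$\norm{K(1-P_2)}=\norm{(1-P_2)K^*}\le c_0h$. Therefore
\[
\norm\psi\le\norm{Pw_1}+c_0h(\norm{w_2}+\norm{w_1})
\le\norm{Pw_1}+ch\norm\psi^{1/2}\norm w_{H^1}^{1/2}.
\]
Young's inequality completes the proof.
\end{proof}

We turn to analytic functions. A subset $\Sigma$ of $\Omega$, or of $Q_\tau$, is
a \emph{uniqueness set} if the only real-analytic function on $\Omega$,
respectively on $Q_\tau$, that vanishes on $\Sigma$ is zero. Every set of
positive measure is a uniqueness set. A uniqueness set in $Q_\tau$ remains one in
$Q_{\tau'}$ for $\tau'>\tau$. A curve can also be a uniqueness set.

\begin{lemma}\label{path}
Let $\zeta:\nR\to\nR^2$ be smooth and $1$-periodic, with
\[
\zeta(\tfrac12+s)=(e^{-1/s},e^{-1/s^2})\qquad\text{for small }s>0.
\]
Let $x^*\in\Omega$, and let $\eps>0$ be so small that $x(t)=x^*+\eps\zeta(t)$
stays in $\Omega$. Then $\{(t,x(t)):0<t<1\}$ is a uniqueness set in $Q_1$.
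\end{lemma}

\begin{proof}
Let $F\not\equiv0$ be analytic in $Q_1$. Use the coordinates $t=\frac12+s$ and
$x=x^*+\eps(a,b)$. The Taylor series of $F$ at the origin is not zero. We factor
out the lowest power of $b$, then that of $a$, then that of $s$, and obtain
\[
F=b^j\Big(a^i\big(s^k(F_0+O(s))+O(a)\big)+O(b)\Big),\qquad F_0\neq0 .
\]
Along the path, $a=o(s^k)$ and $b=o(a^is^k)$ as $s\downarrow0$. Hence $F\ne0$
there for small $s>0$.
\end{proof}

Put $\chi(x_2)=\sin\pi x_2$ and
$\partial^\alpha=\partial_t^{\alpha_0}\partial_1^{\alpha_1}\partial_2^{\alpha_2}$.
For $\rho>0$, let $X_\rho$ and $\cX_{\rho,\tau}$ be the Hilbert spaces of
functions on $\Omega$ and on $Q_\tau$ defined by the norms
\begin{align*}
\norm\varphi_{X_\rho}^2&=\norm\varphi_{H^1(\Omega)}^2
+\sum_{\alpha:\ \alpha_0=0}\Big(\frac{\rho^{|\alpha|}}{\alpha!}\Big)^2
\norm{\chi^{\alpha_2}\partial^\alpha\varphi}^2,\\
\norm\varphi_{\cX_{\rho,\tau}}^2&=\norm\varphi_{H^1(Q_\tau)}^2
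+\sum_{\alpha}\Big(\frac{\rho^{|\alpha|}}{\alpha!}\Big)^2
\norm{t^{|\alpha|}\chi^{\alpha_2}\partial^\alpha\varphi}_{L^2(Q_\tau)}^2 .
\end{align*}
Both spaces embed compactly in $L^2$. On compact subsets, $t$ and $\chi$ are
bounded below. By the Sobolev embedding, the elements of these spaces are
therefore real-analytic, and evaluation at an interior point is a bounded
functional.

\begin{lemma}\label{interp}
Let $X$ be one of these spaces, let $\Sigma$ be a uniqueness set in the
corresponding domain, and let $\eps>0$. There are $z_1,\dots,z_m\in\Sigma$ and
$G_1,\dots,G_m\in X$ such that
\[
\Big\lVert\varphi-\sum_{j=1}^m\varphi(z_j)G_j\Big\rVert_{L^2}
\le\eps\norm\varphi_X\qquad\text{for all }\varphi\in X .
\]
\end{lemma}

\begin{proof}
Let $(z_j)$ be a dense sequence in $\Sigma$, and let $k_j\in X$ represent
evaluation at $z_j$. A function orthogonal to every $k_j$ vanishes on $\Sigma$,
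and so is zero. Hence the orthogonal projections $\Pi_m$ onto
$\operatorname{span}(k_1,\dots,k_m)$ converge strongly to the identity. The
embedding $\iota:X\to L^2$ is compact, so
\[
\norm{\iota(1-\Pi_m)}=\norm{(1-\Pi_m)\iota^*}\to0 .
\]
Finally, $\Pi_m\varphi$ is a linear function of the numbers
$(\varphi,k_j)_X=\varphi(z_j)$, $j\le m$.
\end{proof}

The following estimate is the link between Lemma \ref{interp} and the dynamics.
It is important that its right-hand side is linear in the difference of the data.

\begin{proposition}[Analyticity of the error]\label{analytic}
Let $\tau,M,h>0$. There are $\rho,C>0$ with the following property. Let $U$ solve
\eqref{Bous}, and let $Z$ solve \eqref{fun} with $f\in L^2(0,\tau;Y_h)$. Suppose
that $\norm{U(0)}_V$, $\norm{Z(0)}_V$ and $\norm f_{L^2(Q_\tau)}$ are at most
$M$, and set $W=U-Z=(w,\xi)$.
\begin{enumerate}
\item If $f=0$, then $\norm{w_1}_{\cX_{\rho,\tau}}\le C\norm{W(0)}_V$.
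\item If $\tau=2$, then
\[
\int_1^2\norm{w_1(t)}_{X_\rho}^2\,dt\le
C\big(\norm{W(0)}_V^2+\norm f_{L^2(Q_2)}^2\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
All constants in this proof depend only on $\tau,M,h,\nu,\kappa$ and $L$. Put
$\delta=\norm{W(0)}_V+\norm f_{L^2(Q_\tau)}$.

\emph{Step 1: a family of changes of variables.}
Let $\lambda=(\lambda_0,\lambda_1,\lambda_2)$ be small and real. In case (2) we
keep $\lambda_0=0$ throughout. In case (1) we continue the solutions beyond time
$\tau$. Define
\[
\Phi_\lambda(t,x)=\big((1+\lambda_0)t,\ x_1+\lambda_1t,\
x_2+\lambda_2t\chi(x_2)\big),\qquad J=1+\lambda_2t\chi'(x_2).
\]
The map $\Phi_\lambda$ is a diffeomorphism of $\overline{Q_\tau}$ onto
$\overline{Q_{(1+\lambda_0)\tau}}$. It is the identity at $t=0$ and preserves
each wall. Writing $\hat\varphi=\varphi\circ\Phi_\lambda$, we have
\begin{gather*}
\widehat{\partial_1\varphi}=\partial_1\hat\varphi,\qquad
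\widehat{\partial_2\varphi}=J^{-1}\partial_2\hat\varphi,\\
\widehat{\partial_t\varphi}=(1+\lambda_0)^{-1}
\big(\partial_t-\lambda_1\partial_1-\lambda_2\chi J^{-1}\partial_2\big)\hat\varphi .
\end{gather*}
Set $Z^\lambda=(J\hat v_1,\hat v_2,\hat\eta)$. Then
$\partial_1(J\hat v_1)+\partial_2\hat v_2=J\,\widehat{\nabla\cdot v}=0$. On the
walls $\partial_2J=\lambda_2t\chi''=0$, so either condition in \eqref{BC} is
preserved. Thus $Z\mapsto Z^\lambda$ is an isomorphism of
$E_{(1+\lambda_0)\tau}$ onto $E_\tau$.

Compose \eqref{DA} with $\Phi_\lambda$, and multiply the vertical momentum
equation by $J$. The pressure terms then form the gradient $\nabla\hat q$, which
we remove by applying $\cP_\sigma$. These operations are reversible. Hence
\eqref{fun} is equivalent to an equation of the form
\begin{equation}\label{transf}
\cD_\lambda Z^\lambda+B_\lambda(Z^\lambda,Z^\lambda)=\cF_\lambda f,
\qquad Z^\lambda(0)=Z(0),
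\end{equation}
where $\cD_0=\partial_t+\cL$, $B_0=B$ and
$\cF_\lambda f=\cF(f\circ\Phi_\lambda)$.

Apart from the projection $\cP_\sigma$, the operator $\cD_\lambda$ is a
combination of $\partial_t$ and of spatial derivatives of order at most two. The
bilinear map $B_\lambda$ is a combination of products containing at most one
spatial derivative. The coefficients are polynomials in $\lambda$,
$(1+\lambda_0)^{-1}$, $J^{-1}$ and smooth functions of $(t,x_2)$. After
complexification, $\cD_\lambda$ and $B_\lambda$ are therefore holomorphic in
$\lambda$ near $0\in\mathbb C^3$, as bounded linear and bilinear maps from
$E_\tau$ to $L^2(0,\tau;H)$. In case (2), $\cF_\lambda$ is holomorphic as a
bounded map on $L^2(0,\tau;Y_h)$, because $Y_h$ is a finite-dimensional space of
entire functions.

\emph{Step 2: complex $\lambda$.}
We look for a solution of \eqref{transf} of the form $Z+Y$, with $Y(0)=0$. The
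equation for $Y$ is
\begin{align*}
\cD_0Y+B(Z,Y)+B(Y,Z)={}&(\cF_\lambda-\cF_0)f-(\cD_\lambda-\cD_0)(Z+Y)\\
&-(B_\lambda-B)(Z+Y,Z+Y)-B(Y,Y).
\end{align*}
On the ball $\norm Y_{E_\tau}\le\eps\le1$, the right-hand side has norm at most
$C(|\lambda|+\eps^2)$ and Lipschitz constant at most $C(|\lambda|+\eps)$. By
Proposition \ref{standard}, the left-hand side has a uniformly bounded inverse.
Choose $\eps$ small, and then $\rho$ small. The contraction principle gives a
solution $Z^\lambda=Z+Y$ on the polydisc $|\lambda_i|\le2\rho$. It is holomorphic
in $\lambda$, being a uniform limit of holomorphic iterates. For real $\lambda$
it is real, and by uniqueness for \eqref{fun} it is the function $Z^\lambda$ of
Step 1. We construct $U^\lambda$ in the same way.

The difference $W^\lambda=U^\lambda-Z^\lambda$ solves
\[
\cD_\lambda W^\lambda+B_\lambda(Z^\lambda,W^\lambda)
+B_\lambda(W^\lambda,U^\lambda)=-\cF_\lambda f,\qquad W^\lambda(0)=W(0).
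\]
The linear operator on the left is within $C(\eps+\rho)$ of the one in
Proposition \ref{standard}(2) with $a=Z$ and $b=U$. After decreasing $\eps$ and
$\rho$, we conclude that $\norm{W^\lambda}_{E_\tau}\le C\delta$ on the polydisc.

\emph{Step 3: Cauchy estimates.}
For real $\lambda$, the function $w_1\circ\Phi_\lambda$ is $J^{-1}$ times the
first component of $W^\lambda$. It thus extends holomorphically to the polydisc,
with values in $L^2(Q_\tau)$ and with norm at most $C\delta$. Since
$\Phi_\lambda$ is affine in $\lambda$,
\[
\partial_\lambda^\alpha(w_1\circ\Phi_\lambda)\big|_{\lambda=0}
=t^{|\alpha|}\chi^{\alpha_2}\partial^\alpha w_1 .
\]
This identity is the chain rule for smooth functions, and by density it holds in
the sense of distributions for $L^2$ functions. Cauchy's inequalities give
\[
\norm{t^{|\alpha|}\chi^{\alpha_2}\partial^\alpha w_1}_{L^2(Q_\tau)}
\le C\delta\,\alpha!\,(2\rho)^{-|\alpha|},
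\]
for all $\alpha$ in case (1), and for $\alpha_0=0$ in case (2). We sum over
$\alpha$, using $t\ge1$ in case (2). The $H^1$ terms in the norms are controlled
by \eqref{lip}.
\end{proof}

\section{Convergence Results}\label{conv}

Throughout this section $W=U-Z=(w,\xi)$ and $\gamma=\min\{\nu,\kappa\}$.

\subsection{Measurements in the whole layer}

\begin{theorem}\label{th_global}
Let $2\le p<\infty$. There is $c_1=c_1(L,c_0,p)\in(0,1)$ with the following
property. Let $U\in\cS_R$ satisfy $\sup_t\norm{\nabla u(t)}_{L^p}\le S$, and
choose $\ell>0$ and $\mu$ so that
\begin{equation}\label{cond}
\ell\le c_1,\qquad \ell^3\le c_1\nu\kappa,\qquad
S\ell^{2-2/p}\le c_1\nu,\qquad\mu\ge2\nu\ell^{-4}.
\end{equation}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $I$ satisfies \eqref{app}, and $4\mu c_0^2h^2\le\nu$;
\item[(b)] $I$ is a product projection of resolution $h\le\ell$.
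\end{enumerate}
Then for every $Z(0)\in H$, system \eqref{DA}--\eqref{feedback} has a unique
global weak solution, and
\[
\norm{W(t)}^2\le\ell^{-1}e^{-\gamma t}\norm{W(0)}^2,\qquad t\ge0 .
\]
Moreover, $\norm{W(t)}_V^2\le Ce^{-\gamma t}$ for $t\ge1$, where $C$ also depends
on $R$, $\ell$, $\mu$ and $\norm{Z(0)}$.
\end{theorem}

\begin{proof}
The operator $I$ is bounded from $H^1$ to $L^2$, so the feedback is a term of
lower order. Existence, uniqueness and the energy equality follow by the usual
Galerkin argument, as in \cite{AOT,FJT}.

For later use we allow the more general force
\begin{equation}\label{resid}
f=\mu Iw_1-r,\qquad r\in L^2_{\rm loc}([0,\infty);L^2).
\end{equation}
The theorem is the case $r=0$. The error satisfies
\begin{align*}
&\partial_tw-\nu\Delta w+(v\cdot\nabla)w+(w\cdot\nabla)u+\nabla(p-q)
=\xi\be_2-\mu(Iw_1)\be_1+r\be_1,\\
&\partial_t\xi-\kappa\Delta\xi+v\cdot\nabla\xi+w\cdot\nabla T=0 .
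\end{align*}
Let $P$ be the identity in case (a), and let $P=I$ in case (b). Define
\[
N=\norm w_{H^1}^2+\ell^{-4}\norm{Pw_1}^2,\qquad
\cE=\norm w^2+\ell\norm\xi^2 .
\]
Below, $c$ depends only on $L$, $c_0$ and $p$. Lemma \ref{stream} gives
\begin{equation}\label{small}
\norm\psi^2\le c\ell^4N,\qquad\norm w^2\le c\ell^2N .
\end{equation}
In particular, $\norm w^2\le N/8$ if $c_1$ is small.

In case (a), Young's inequality gives
\[
\mu(Iw_1,w_1)\ge\frac\mu2\norm{w_1}^2-\frac\mu2c_0^2h^2\norm w_{H^1}^2 .
\]
In case (b), $\mu(Iw_1,w_1)=\mu\norm{Pw_1}^2$. In both cases it follows that
\begin{equation}\label{coerc}
\nu\norm{\nabla w}^2+\mu(Iw_1,w_1)\ge\nu(N-\norm w^2)-\frac\nu8N\ge\frac{3\nu}4N .
\end{equation}
By the H\"older and Gagliardo--Nirenberg inequalities and \eqref{small},
\begin{equation}\label{nonlin}
|((w\cdot\nabla)u,w)|\le cS\norm w^{2-2/p}\norm w_{H^1}^{2/p}
\le cS\ell^{2-2/p}N .
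\end{equation}
Since $w_2=\partial_1\psi$, the buoyancy term satisfies
\begin{equation}\label{buoy}
2|(\xi,w_2)|\le2\norm{\nabla\xi}\norm\psi
\le\frac{\ell\kappa}2\norm{\nabla\xi}^2+\frac{c\ell^3}\kappa N .
\end{equation}
For the temperature we use the maximum principle, as in \cite{FJT,FLT}. Since
$(w\cdot\nabla T,\xi)=-(Tw,\nabla\xi)$ and $|T|\le2$,
\begin{equation}\label{temp}
\frac d{dt}\norm\xi^2+\kappa\norm{\nabla\xi}^2\le\frac4\kappa\norm w^2
\le\frac{c\ell^2}\kappa N .
\end{equation}

We test the equation for $w$ with $2w$, add $\ell$ times \eqref{temp}, and use
\eqref{coerc}--\eqref{buoy}. This gives
\[
\cE'+\frac{3\nu}2N+\frac{\ell\kappa}2\norm{\nabla\xi}^2
\le c\Big(S\ell^{2-2/p}+\frac{\ell^3}\kappa\Big)N+\norm rN^{1/2}.
\]
If $c_1$ is small, the right-hand side is at most
$\frac\nu2N+\nu^{-1}\norm r^2$. By Poincar\'e's inequality,
$\gamma\cE\le\frac\nu2N+\frac{\ell\kappa}4\norm{\nabla\xi}^2$. Hence
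\begin{equation}\label{energy}
\cE'+\gamma\cE+\frac\nu2N+\frac{\ell\kappa}4\norm{\nabla\xi}^2
\le\frac1\nu\norm r^2 .
\end{equation}
With $r=0$, this proves the first estimate of the theorem.

Now multiply \eqref{energy} by $e^{\gamma t}$ and integrate. Since
$\norm f\le C\norm W_V+\norm r$, we obtain
\begin{equation}\label{integrated}
\int_0^te^{\gamma s}\big(\norm W_V^2+\norm f^2\big)\,ds
\le C\Big(\norm{W(0)}^2+\int_0^te^{\gamma s}\norm r^2\,ds\Big),
\end{equation}
with $C$ independent of $t$. For $t\ge1$, choose $s\in[t-1,t]$ with
$\norm{W(s)}_V^2\le\int_{t-1}^t\norm W_V^2$. Estimate \eqref{lip} on $[s,t]$
yields
\begin{equation}\label{smooth}
\norm{W(t)}_V^2\le C\int_{t-1}^t\big(\norm W_V^2+\norm f^2\big)\,ds .
\end{equation}
Here $C$ depends only on $R$ and on a bound for the right-hand side of
\eqref{integrated}. Together, \eqref{integrated} and \eqref{smooth} prove the
second estimate.
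\end{proof}

\begin{corollary}\label{cor_Ra}
Let the walls be stress-free, let $U$ lie on the global attractor, and let
$0<\eps\le\frac12$. Then Theorem \ref{th_global} applies with
\[
\ell=c(L,c_0,\eps)\,\min\big\{1,\ \Ra^{-1/3},\ (\Pra/\Ra)^{1/2+\eps}\big\}.
\]
\end{corollary}

\begin{proof}
Choose $p$ so that $p/(2p-2)=\frac12+\eps$. The vorticity
$\omega=\partial_1u_2-\partial_2u_1$ vanishes on the walls and solves
\[
\partial_t\omega+u\cdot\nabla\omega-\nu\Delta\omega=\partial_1T .
\]
Test with $|\omega|^{p-2}\omega$, integrate by parts, and use $|T|\le2$ to get
\[
\frac1p\frac d{dt}\norm\omega_{L^p}^p
+\frac{\nu(p-1)}2\int_\Omega|\omega|^{p-2}|\nabla\omega|^2
\le\frac{2(p-1)}\nu\int_\Omega|\omega|^{p-2}.
\]
By Poincar\'e's inequality for $|\omega|^{p/2}$ and H\"older's inequality, the
function $y=\norm\omega_{L^p}^2$ satisfies $y'+c'\nu y\le c''/\nu$. The constants
$c',c''>0$ depend only on $L$ and $p$. On the attractor, $y$ is defined and
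bounded for all real $t$, so $\norm\omega_{L^p}\le c/\nu$.

Reflection across the walls and the Calder\'on--Zygmund inequality on the torus
now give $S\le c/\nu$. Since $\nu^2=\Pra/\Ra$, the stated $\ell$ satisfies
\eqref{cond}.
\end{proof}

\begin{remark}
At $\Pra\sim1$, the corollary allows $h\sim\Ra^{-1/2-\eps}$ for Fourier modes and
volume elements, with no upper bound on $\mu$. It allows $h\sim\Ra^{-1-2\eps}$
for an arbitrary interpolant satisfying \eqref{app}. We do not claim that these
exponents are optimal. The conduction state has unstable modes with horizontal
wave numbers of order $\Ra^{1/4}$, so for Fourier modes the optimal $h$ is at
most of order $\Ra^{-1/4}$.
\end{remark}

For the rest of this section we fix $R$. We also fix $\ell$ and $\mu$ satisfying
\eqref{cond} with $p=2$, $S=R$ and $c_0=1$. The preceding proof shows that the
algorithm tolerates an inexact feedback, in the following sense.

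\begin{proposition}\label{robust}
Let $I$ be the identity or the projection onto $Y_\ell$, and let $M>0$. Let
$U\in\cS_R$, and let $Z$ be a strong solution of \eqref{fun} on $[0,\tau]$ with
the force \eqref{resid}. Suppose that
\[
\norm{W(0)}_V^2+\int_0^\tau e^{\gamma t}\norm r^2\,dt\le\delta^2\le M^2 .
\]
Then, with a constant $C=C(R,M)$ that is independent of $\tau$,
\begin{equation}\label{rob}
\sup_{t\le\tau}e^{\gamma t}\norm{W(t)}_V^2
+\sum_{n\in\nZ,\ 0\le n\le\tau}e^{\gamma n}\norm{W(n)}_V^2
+\int_0^\tau e^{\gamma t}\norm f^2\,dt\le C\delta^2 .
\end{equation}
\end{proposition}

\begin{proof}
The last term is bounded by \eqref{integrated}. For $t\le1$ we use \eqref{lip} on
$[0,t]$. For $t\ge1$ we use \eqref{smooth} and \eqref{integrated}. The intervals
$(n-1,n)$ are disjoint, which gives the bound on the sum.
\end{proof}

\subsection{Fixed sensors in a small set}

\begin{theorem}\label{th_fixed}
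Let $\Sigma\subset\Omega$ be a uniqueness set, for instance any non-empty open
set. There are points $x^1,\dots,x^m\in\Sigma$, trigonometric polynomials
$g_1,\dots,g_m$ and a constant $C$ with the following property. Let $U\in\cS_R$
and $\norm{Z(0)}_V\le R$. Consider \eqref{DA} with $f=0$ for $t<1$ and
\begin{equation}\label{nodal}
f(t,x)=\mu\sum_{j=1}^m\big(u_1(t,x^j)-v_1(t,x^j)\big)\,g_j(x)
\qquad\text{for }t\ge1 .
\end{equation}
This system has a unique global strong solution, and
\begin{equation}\label{fixedrate}
\norm{U(t)-Z(t)}_V\le Ce^{-\gamma t/2}\norm{U(0)-Z(0)}_V,\qquad t\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $P$ be the projection onto $Y_\ell$. We first derive an estimate that does
not depend on the nodes, and we choose the nodes afterwards.

\emph{Step 1: an estimate for arbitrary forces in $Y_\ell$.}
Let $\tau\ge1$. Let $Z$ solve \eqref{fun} on $[0,\tau]$ with any force
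$f\in L^2(0,\tau;Y_\ell)$ that vanishes for $t<1$. Set
\[
\delta_0=\norm{W(0)}_V\le2R,\qquad r=\mu Pw_1-f,\qquad
\mathcal J(\tau)=\int_1^\tau e^{\gamma t}\norm r^2\,dt,
\]
and suppose that
\begin{equation}\label{boot}
\mathcal J(\tau)\le\delta_0^2 .
\end{equation}
By \eqref{lip}, $\int_0^1e^{\gamma t}\norm r^2\,dt\le C\delta_0^2$. Proposition
\ref{robust} therefore applies, and \eqref{rob} holds with $\delta=C\delta_0$. In
particular, $\norm{Z(t)}_V$ and $\norm f_{L^2(Q_\tau)}$ are bounded independently
of $\tau$ and $f$.

Extend $f$ by zero after time $\tau$, and continue $Z$ accordingly. For each
integer $1\le n\le\tau$, apply Proposition \ref{analytic}(2) on $[n-1,n+1]$:
\[
\int_n^{n+1}\norm{w_1}_{X_\rho}^2\,dt\le
C\Big(\norm{W(n-1)}_V^2+\int_{n-1}^{n+1}\norm f^2\,dt\Big).
\]
We multiply by $e^{\gamma n}$, sum over $n$, and use \eqref{rob}. This gives
\begin{equation}\label{Xbound}
\int_1^\tau e^{\gamma t}\norm{w_1}_{X_\rho}^2\,dt\le C_*\delta_0^2 .
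\end{equation}
The constants $\rho$ and $C_*$ do not depend on $\tau$, $f$, $U$ or $Z(0)$.

\emph{Step 2: choice of the nodes.}
Choose $\eps>0$ with $\mu^2\eps^2C_*\le\frac12$. Apply Lemma \ref{interp} to
$X_\rho$, $\Sigma$ and $\eps$. Let $x^j$ be the resulting points, and put
$g_j=PG_j\in Y_\ell$. For the feedback \eqref{nodal} we then have
\[
\norm{r(t)}\le\mu\eps\norm{w_1(t)}_{X_\rho},\qquad t\ge1 .
\]
By \eqref{Xbound}, assumption \eqref{boot} implies the stronger bound
$\mathcal J(\tau)\le\delta_0^2/2$.

\emph{Step 3: continuation.}
Point evaluations are bounded on $H^{3/2}$. On a time interval of length
$s\le1$, interpolation between $H^1$ and $H^2$ gives
\[
\norm{Z}_{L^2(0,s;H^{3/2})}\le Cs^{1/4}\norm Z_{E_s}.
\]
Together with \eqref{lip}, this shows that the map sending a force $f$ to the
right-hand side of \eqref{nodal} is a contraction on the unit ball of
$L^2(0,s;Y_\ell)$ when $s$ is small. So there is a unique local strong solution,
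and it continues as long as $\norm Z_V$ stays bounded.

If $\delta_0=0$, then $Z=U$. Otherwise, note that $\mathcal J$ is continuous and
$\mathcal J(1)=0$. By Step 2, \eqref{boot} holds on the whole interval of
existence. Then \eqref{rob} shows that this interval is $[0,\infty)$, and it also
gives \eqref{fixedrate}.
\end{proof}

\begin{remark}
The choice $Z(0)=0$ is always allowed. An arbitrary initial guess can be used as
well, with its mean horizontal velocity fixed in the stress-free case. One takes
$R$ larger than the radius of an absorbing ball, and runs the model without
feedback until it has entered that ball.
\end{remark}

\subsection{A single moving sensor}

Since the error is also analytic in time, readings taken at different times can
replace readings taken at different places. Fix a cycle length $\tau$, points
$(t_j,x^j)\in Q_\tau$ and functions $G_j\in L^2(Q_\tau)$, for $j=1,\dots,m$. The
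data are numbers $d_{n,j}$ such that
\begin{equation}\label{data}
|d_{n,j}-u_1(n\tau+t_j,x^j)|\le\sigma,\qquad n\ge0,
\end{equation}
where $\sigma\ge0$ is the size of the measurement error. Given an estimate
$Z_n\in V$ of $U(n\tau)$, the $n$th cycle consists of the following steps.
\begin{enumerate}
\item[(i)] Let $\bar Z_n=Z_n$ if $\norm{Z_n}_V\le R$, and
$\bar Z_n=RZ_n/\norm{Z_n}_V$ otherwise.
\item[(ii)] Solve \eqref{Bous} on $[0,\tau]$ with initial value $\bar Z_n$. Call
this forecast $Z_n^{\rm f}=(v^{\rm f},\eta^{\rm f})$.
\item[(iii)] Form the corrected horizontal velocity
\[
y=v_1^{\rm f}+\sum_{j=1}^m\big(d_{n,j}-v_1^{\rm f}(t_j,x^j)\big)G_j .
\]
\item[(iv)] Solve \eqref{DA} on $[0,\tau]$ with $f=\mu(y-v_1)$ and
$Z(0)=\bar Z_n$. Put $Z_{n+1}=Z(\tau)$.
\end{enumerate}
The forecast $Z_n^{\rm f}$ uses only data collected before time $n\tau$, so it is
available in real time.

\begin{theorem}\label{th_probe}
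Let $\Sigma$ be a uniqueness set in $Q_{\tau_*}$. There is $\tau_0\ge\tau_*$ such
that, for every $\tau\ge\tau_0$, one can choose points $(t_j,x^j)\in\Sigma$,
functions $G_j$ and constants $C,\sigma_0>0$ with the following property. For
every $U\in\cS_R$, every $Z_0\in V$, and all data satisfying \eqref{data} with
$\sigma\le\sigma_0$,
\begin{equation}\label{proberate}
\sup_{0\le t\le\tau}\norm{U(n\tau+t)-Z_n^{\rm f}(t)}_V
\le C\big(2^{-n}\norm{U(0)-Z_0}_V+\sigma\big),\qquad n\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $C_1^2$ be the constant of Proposition \ref{robust} when $I$ is the identity
and $M=5R$. It does not depend on $\tau$. Choose $\tau_0\ge\tau_*$ with
$C_1e^{-\gamma\tau_0/2}\le\frac14$, and fix $\tau\ge\tau_0$.

Put $\delta_n=\norm{U(n\tau)-\bar Z_n}_V\le2R$. In the $n$th cycle we write $u$
for $u(n\tau+\cdot)$ and set $\varphi=u_1-v_1^{\rm f}$. By Proposition
\ref{analytic}(1), there are $\rho$ and $C_2$, independent of $n$, such that
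\[
\norm\varphi_{\cX_{\rho,\tau}}\le C_2\delta_n .
\]
Choose $(t_j,x^j)$ and $G_j$ by applying Lemma \ref{interp} to
$\cX_{\rho,\tau}$, with $\eps=(\mu C_2e^{\gamma\tau/2})^{-1}$.

The force in step (iv) has the form \eqref{resid}, with $I$ the identity and
$r=\mu(u_1-y)$. Moreover,
\[
u_1-y=\Big(\varphi-\sum_j\varphi(t_j,x^j)G_j\Big)
-\sum_j\big(d_{n,j}-u_1(t_j,x^j)\big)G_j .
\]
Consequently,
\[
\Big(\int_0^\tau e^{\gamma t}\norm r^2\,dt\Big)^{1/2}\le\delta_n+C_3\sigma,
\qquad C_3=1+\mu e^{\gamma\tau/2}\sum_j\norm{G_j}_{L^2(Q_\tau)} .
\]
Take $\sigma_0=R/C_3$. Proposition \ref{robust} applies with
$\delta=2\delta_n+C_3\sigma\le5R$, and gives
\[
\norm{U((n+1)\tau)-Z_{n+1}}_V\le\tfrac14(2\delta_n+C_3\sigma).
\]
Step (i) is the nearest-point projection onto a ball of the Hilbert space $V$,
and this ball contains the reference solution. So step (i) does not increase the
error, and
\[
\delta_{n+1}\le\tfrac12\delta_n+\tfrac14C_3\sigma .
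\]
It follows that $\delta_n\le2^{-n}\norm{U(0)-Z_0}_V+\frac12C_3\sigma$. Estimate
\eqref{lip}, applied to the forecast, now gives \eqref{proberate}.
\end{proof}

\begin{corollary}\label{cor_probe}
Every disc in $\Omega$ contains a smooth periodic path $x(t)$, of arbitrarily
small speed, with the following property. For all $\nu,\kappa,R>0$ and for either
boundary condition, finitely many readings per cycle of the single signal
$u_1(t,x(t))$ recover every $U\in\cS_R$, in the sense of \eqref{proberate}.
\end{corollary}

\begin{proof}
Take the path of Lemma \ref{path} with $\eps$ small, and let $\Sigma$ be its
graph over $(0,1)$. Apply Theorem \ref{th_probe} with an integer $\tau$. Then
$x^j=x(t_j)=x(n\tau+t_j)$ for all $n$ and $j$.
\end{proof}

\subsection{The number of fixed sensors cannot be bounded}

Theorem \ref{th_fixed} and Corollary \ref{cor_probe} suggest that a few
\emph{fixed} sensors might be enough at all Rayleigh numbers. We show that this
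is false. It is classical in control theory that an eigenvalue of high
multiplicity obstructs feedback of low rank \cite{Tri}. We produce such an
eigenvalue from rational points on an elliptic curve.

A family of $m$ fixed sensors is represented by a bounded linear map
$\Lambda:H^{3/2}(\Omega)^3\to\nR^m$. This covers nodal values, local averages and
Fourier modes, of any velocity component and of the temperature.

\begin{theorem}\label{th_lower}
Let the walls be stress-free and let $L=2$. For every $m\ge1$ there is a Rayleigh
number such that the following statements hold for every Prandtl number, every
$\Lambda$, and all $C,\gamma'>0$.
\begin{enumerate}
\item Let $K(t):\nR^m\to H$ be linear, and bounded and measurable in $t$. For
$U=0$, the system
\[
Z'+\cL Z+B(Z,Z)=K(t)\Lambda(U-Z)
\]
has solutions with arbitrarily small initial values that violate the estimate
$\norm{W(t)}_V\le Ce^{-\gamma't}\norm{W(0)}_V$.
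\item There is no map $d\mapsto Z$, from data to estimates, such that
\[
\norm{U(t)-Z(t)}_V\le
C\Big(e^{-\gamma't}\norm{U(0)}_V+\sup_{s\le t}|d(s)-\Lambda U(s)|\Big)
\]
for every smooth solution $U$ of \eqref{Bous} with small initial value, and for
all $d$ and $t$ for which the supremum is small.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: neutral modes.}
For positive integers $a,b$, put $k=\pi(a,b)$ and
\[
u=\Big(-\frac{k_2}{k_1}\sin k_1x_1\cos k_2x_2,\ \cos k_1x_1\sin k_2x_2\Big),
\qquad\theta=\frac{u_2}{\kappa|k|^2}.
\]
Then $(u,\theta)\in D(A)$ and $\cP_\sigma(u_2\be_2)=k_1^2|k|^{-2}u$. Hence
$\cL(u,\theta)=0$ exactly when $|k|^6=\Ra\,k_1^2$, that is, when
\begin{equation}\label{neutral}
\pi^4(a^2+b^2)^3=\Ra\,a^2 .
\end{equation}

\emph{Step 2: many solutions of \eqref{neutral}.}
We use the classical duplication formula for the lemniscate. Starting from
$(\alpha_0,\beta_0)=(\frac45,\frac35)$, define
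\[
\alpha_{j+1}=\frac{4\alpha_j(1-\alpha_j^2)}{(1+\alpha_j^2)^2},\qquad
\beta_{j+1}=\frac{|1-6\alpha_j^2+\alpha_j^4|}{(1+\alpha_j^2)^2}.
\]
Expanding $(1+i\alpha_j)^4$ shows that $\alpha_{j+1}^2+\beta_{j+1}^2=1$. By
induction, the $2$-adic valuation of the rational number $\alpha_j$ is $2j+2$.
The $\alpha_j$ are therefore distinct, and $\alpha_j,\beta_j\in(0,1)$. Also,
\[
\frac{\alpha_{j+1}}{\alpha_j}=\Big(\frac{2\beta_j}{1+\alpha_j^2}\Big)^2,
\]
so $\alpha_j=\alpha_0s_j^2$ with $s_j$ rational and positive.

Choose a positive integer $D$ such that $(a_j,b_j)=Ds_j(\alpha_j,\beta_j)$ has
integer entries for $j=0,\dots,m$. These $m+1$ pairs are distinct, and
\[
\frac{(a_j^2+b_j^2)^3}{a_j^2}=\frac{D^4s_j^4}{\alpha_j^2}=\frac{25}{16}D^4 .
\]
For $\Ra=\frac{25}{16}\pi^4D^4$, we conclude that $\dim\ker\cL\ge m+1$. Hence
there is a smooth $\phi$ with
\[
\cL\phi=0,\qquad\Lambda\phi=0,\qquad\norm\phi_V=1 .
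\]

\emph{Step 3: conclusion.}
Fix $\tau$ with $Ce^{-\gamma'\tau}\le\frac12$. Let $Z^\delta=\delta\phi+Y$ be the
solution of the system in (1) with $U=0$ and initial value $\delta\phi$. Then
\[
Y'+\cL Y=-K\Lambda Y-B(\delta\phi+Y,\delta\phi+Y),\qquad Y(0)=0 .
\]
We have $\norm{B(Z,Z)}\le c\norm Z_{H^{3/2}}^2$, and
$\norm{e^{-t\cL}}_{H\to H^{3/2}}\le C_\tau t^{-3/4}$ for $0<t\le\tau$. Duhamel's
formula and the singular Gronwall inequality give, for small $\delta$,
\[
\sup_{t\le\tau}\norm{Y(t)}_{H^{3/2}}=O(\delta^2).
\]
Thus $\norm{Z^\delta(\tau)}_V=\delta+O(\delta^2)$, which proves (1).

For (2), take $K=0$. Then $Z^\delta$ solves \eqref{Bous}, and
$\sup_{s\le\tau}|\Lambda Z^\delta(s)|=O(\delta^2)$. Suppose that a map as in (2)
exists. The data $d\equiv0$ are exact for $U=0$, so the map sends them to
$Z\equiv0$. Applying the estimate with the same data and with $U=Z^\delta$ gives
$\delta\le\frac12\delta+O(\delta^2)$. This is false for small $\delta$.
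\end{proof}

\begin{remark}
With $Z_0=0$, estimate \eqref{proberate} is of exactly the type excluded in part
(2). So one moving sensor achieves, at all Rayleigh numbers, what no bounded
number of fixed sensors can.

Theorem \ref{th_lower} concerns stable exponential recovery, and it uses special
values of $L$ and $\Ra$. It does not decide whether a bounded number of fixed
nodes suffices for generic parameters. Nor does it decide whether a bounded
number of nodes can be determining in the qualitative sense of Foias and Temam
\cite{FT}.
\end{remark}

\end{document}
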